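\documentclass[10pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theoreme}{Théorème}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{The Atiyah Conjecture for torsion-free groups}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{On $L^2$-Betti numbers of Markov operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
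The harmonic functions of finite energy of a symmetric random walk on a
finitely generated group $G$ have a von Neumann dimension. It equals
$b_1^{(2)}(G)$ if the walk has a finite first moment. We show that below this
threshold no integrality survives. If $G$ acts non-elementarily on a hyperbolic
space and $\alpha<1$, then every real number between $0$ and $b_1^{(2)}(G)$ is
attained by a walk with a finite moment of order $\alpha$. In particular, free
groups and surface groups carry Markov operators with irrational first
$L^2$-Betti number.

\smallskip
\noindent MSC-number: 20F65, 46L10, 60B15}

\bigskip

\centerline{\large\bf Sur les nombres de Betti $L^2$ des opérateurs de Markov}

\bigskip

\noindent{\small{\bf Résumé.}
On détermine les valeurs de la dimension de von Neumann de l'espace des
fonctions harmoniques d'énergie finie, pour les marches aléatoires symétriques
sur un groupe de type fini agissant de façon non élémentaire sur un espace
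hyperbolique.}

\medskip

{\large\bf Version française abrégée}

\medskip

Soit $\mu$ une probabilité symétrique dont le support engendre un groupe infini
de type fini $G$. Notons $b_1^{(2)}(G,\mu)$ la dimension de von Neumann de
l'espace des fonctions $\mu$-harmoniques d'énergie finie, modulo les
constantes. Si le support est fini, on retrouve le premier nombre de Betti
$L^2$ de $G$. C'est un entier lorsque $G$ est hyperbolique et sans torsion
\cite{BMM}.

\begin{theoreme}
On a $b_1^{(2)}(G,\mu)\le b_1^{(2)}(G)$, avec égalité si $\mu$ a un premier
moment fini. Supposons que $G$ agisse de façon non élémentaire sur un espace
hyperbolique. Pour $0<\alpha<1$ et $0\le d\le b_1^{(2)}(G)$, il existe une
probabilité $\mu$ ayant un moment d'ordre $\alpha$ fini et telle que
$b_1^{(2)}(G,\mu)=d$.
\end{theoreme}

On place la masse de $\mu$ le long d'une orbite d'un endomorphisme d'un
sous-groupe libre. Un cocycle d'énergie finie doit alors appartenir à un
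sous-espace de Haagerup--Schultz de la matrice jacobienne de cet endomorphisme,
et la dimension de ce sous-espace varie continûment.

\begin{center}
\rule{0.6\textwidth}{0.4pt}
\end{center}

The first $L^2$-Betti number of Atiyah \cite{At} measures the space of harmonic
functions of finite energy on the universal covering of a closed manifold. The
same definition makes sense for a random walk. Let $G$ be an infinite finitely
generated group, and let $\mu$ be a symmetric probability measure whose support
generates $G$. The Markov operator and the energy of $\mu$ are
\[
 M_\mu f(x)=\sum_{g}\mu(g)f(g^{-1}x),\qquad
 \mathcal E_\mu(f)=\sum_{g,x}\mu(g)\abs{f(g^{-1}x)-f(x)}^2 .
\]
Modulo constants, the functions of finite energy with $M_\mu f=f$ form a Hilbert
$G$-module under right translation. We write $b_1^{(2)}(G,\mu)$ for its von
Neumann dimension. If $\mu$ is finitely supported, this is the first $L^2$-Betti
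number $b_1^{(2)}(G)$ of the group; see \cite{BV,Lu}. In that case its values
are governed by the following conjecture.

\begin{conj}\label{conj}
If $G$ is torsion free, the kernel of every matrix over $\Z G$ acting on
$l^2(G)^n$ has integer dimension.
\end{conj}

Grigorchuk, Linnell, Schick and \.Zuk \cite{GLSZ} used a Markov operator on the
lamplighter group to disprove the strong form of the conjecture for groups with
torsion. They asked which of the phenomena they found can occur for Markov
operators on torsion-free groups. Irrational dimensions were later found by
Austin \cite{Au}, Grabowski \cite{Gr} and Pichot--Schick--\.Zuk \cite{PSZ}. All
these examples use finite subgroups of unbounded order.

In the other direction, Conjecture \ref{conj} holds for free groups by Linnell
\cite{Li}, for locally indicable groups by Jaikin-Zapirain and López-Álvarez
\cite{JL}, and for torsion-free hyperbolic groups by Bunina, Miasnikov and
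Muliarchyk \cite{BMM}. The last result allows infinitely supported coefficients,
provided that they are exponentially square-summable.

Some decay is necessary there, for a simple reason: a smooth function on the
circle can vanish on an arc. Nothing of this kind is available for
$b_1^{(2)}(G,\mu)$. This number vanishes for every walk on an amenable group.
Moreover, the only freedom is to assign positive weights to group elements, and
the coboundary operator is always the same integral one. One might therefore
expect $b_1^{(2)}(G,\mu)$ to be an integer, at least for free groups. We show
that it need not be, and we find the exact decay at which integrality is lost.

An isometric action on a geodesic Gromov hyperbolic space is called
\emph{non-elementary} if it has two \emph{independent} loxodromic elements, that
is, two with no common fixed point at infinity. Non-elementary hyperbolic
groups, acylindrically hyperbolic groups and groups with infinitely many ends
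have such actions. We write $\abs g$ for the word length.

\begin{theorem}\label{main}
Let $G$ be an infinite finitely generated group.
\begin{enumerate}
\item[(a)] For every $\mu$ we have $b_1^{(2)}(G,\mu)\le b_1^{(2)}(G)$. Equality
holds if $\sum_g\mu(g)\abs g<\infty$.
\item[(b)] Suppose that $G$ has a non-elementary action on a hyperbolic space.
Let $0<\alpha<1$, and let $d$ be any real number with
$0\le d\le b_1^{(2)}(G)$. Then there is a symmetric probability measure $\mu$,
whose support generates $G$, such that
\[
 \sum_g\mu(g)\abs g^\alpha<\infty\qquad\text{and}\qquad b_1^{(2)}(G,\mu)=d .
\]
\end{enumerate}
\end{theorem}

For example, the values fill the interval $[0,k-1]$ for the free group of rank
$k$, and the interval $[0,2\gamma-2]$ for the fundamental group of a closed
orientable surface of genus $\gamma\ge2$.

Part (a) is the familiar bound of effective resistance by distance, and is
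included to show that (b) is sharp. It also marks the limit of the result. When
$d<b_1^{(2)}(G)$ the measure must have infinite support. \emph{The theorem
therefore does not produce a closed manifold, and it does not decide Conjecture
\ref{conj} or the questions of \cite{GLSZ} about finitely supported operators.}

\medskip

The proof of Theorem \ref{main} begins with an endomorphism of the free group
$F=\langle a,c,b\rangle$ of rank $3$. Fix $m\ge2$, put $h_j=a^jca^{-j}$, and
define $\psi\colon F\to F$ by
\[
 \psi(a)=a,\qquad \psi(c)=c,\qquad
 \psi(b)=a^{-m}\,b\,h_1\,b\,h_2\cdots b\,h_{m-1}\,b\,a^{m}.
\]
For $1\le i\le m$, let $p_i=a^{-m}bh_1\cdots bh_{i-1}$ be the part of this word
that precedes the $i$-th letter $b$. In particular $p_1=a^{-m}$.

\begin{lemma}\label{free}
The endomorphism $\psi$ is injective. In the ascending HNN-extension
$\Gamma=\langle F,t\mid tgt^{-1}=\psi(g),\ g\in F\rangle$, the elements
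$t^{-1}p_1,\dots,t^{-1}p_m$ are a basis of a free subgroup.
\end{lemma}

\begin{proof}
Every nonzero power of $bh_1b\cdots h_{m-1}b$ is a reduced word that begins and
ends with $b^{\pm1}$. So this element and $\langle a,c\rangle$ generate their
free product, and $\psi$ is injective.

Put $y=t^{-1}p_1$ and $u_i=p_i^{-1}p_{i+1}=bh_i$ for $1\le i<m$. The given
elements are Nielsen equivalent to $y,u_1,\dots,u_{m-1}$. For $g\in F$ we have
$y^{-1}gy=\varphi(g)$, where $\varphi(g)=a^m\psi(g)a^{-m}$. Thus
\[
 \varphi(h_j)=h_{j+m},\qquad \varphi(b)=bh_1b\cdots h_{m-1}b .
\]
Set $b_n=\varphi^n(b)$. By induction, $b_n$ is a word in $b$ and the $h_j$ with
$1\le j<mn$. The elements $b,h_1,h_2,\dots$ are a basis of a free group. The
substitution
\[
 h_{i+mn}\longmapsto b_nh_{i+mn}=\varphi^n(u_i)\qquad(n\ge0,\ 1\le i<m),
\]
which fixes the remaining basis elements, is triangular and hence an
automorphism. Therefore the elements $y^{-n}u_iy^n=\varphi^n(u_i)$ with
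$n\ge0$ satisfy no relation.

A relation among $y,u_1,\dots,u_{m-1}$ has exponent sum zero in $y$, as the
homomorphism $\Gamma\to\Z$ counting the letter $t$ shows. After conjugation by a
power of $y$, it becomes a relation among the $y^{-n}u_iy^n$ with $n\ge0$. So it
is trivial.
\end{proof}

Let $\N(G)$ be the von Neumann algebra generated by the left translations of
$l^2(G)$, and let $\tr$ be its trace. We extend $\tr$ to matrices without
normalizing it. Hilbert modules carry the right action of $G$, and submodules
are closed. We use the standard properties of $\dim=\dim_G$ from
\cite[Section 1.1]{Lu}. In particular, taking the preimage of a submodule under
a bounded $G$-map does not increase its codimension. Also, a proper submodule of
a finite-dimensional module has strictly smaller dimension.

A \emph{cocycle} is a map $\xi\colon G\to l^2(G)$ with
$\xi(gh)=\xi(g)+g\,\xi(h)$. It is a \emph{coboundary} if $\xi(g)=gv-v$ for some
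$v\in l^2(G)$. Let $J_n\in M_3(\Z F)$ be the matrix of Fox derivatives of
$\psi^n$. If $F$ is a subgroup of $G$, then every cocycle satisfies
\begin{equation}\label{fox}
 J_n\bigl(\xi(a),\xi(c),\xi(b)\bigr)^{\top}
 =\bigl(\xi(a),\xi(c),\xi(\psi^n(b))\bigr)^{\top}.
\end{equation}

The growth of $J_n$ is controlled by the following results. They concern the
Brown measure $\beta_T$ of an operator $T$, which is the Laplacian of
$\frac1{2\pi}\tr\log\abs{T-\lambda}$ with respect to $\lambda\in\C$.

\begin{theorem}\label{quoted}
Let $T$ belong to a von Neumann algebra with a faithful normal finite trace.
\begin{enumerate}
\item[(a)] {\rm(Haagerup--Schultz \cite[Theorems 1.1 and 8.1]{HS})} The
operators $\abs{T^n}^{1/n}$ converge strongly to a positive operator $A$. For
$r>0$, the projection $1_{[0,r]}(A)$ has trace
$\beta_T(\{\abs\lambda\le r\})$. Its range is $T$-invariant, and the Brown
measure of the restriction of $T$ to this range is concentrated on
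$\{\abs\lambda\le r\}$.
\item[(b)] {\rm(Brown \cite[Proposition 1.8]{Br})} The Brown measure of a
triangular matrix is the sum of the Brown measures of its diagonal entries.
\item[(c)] {\rm(Haagerup--Larsen \cite[Example 5.5]{HL})} Let $z$ be the sum of
$m\ge2$ elements of a group $\Gamma$ that are a basis of a free subgroup. Then
the Brown measure of $z\in\N(\Gamma)$ gives the disc $\{\abs\lambda\le r\}$ the
mass
\[
 \theta(r)=\frac{(m-1)r^2}{m^2-r^2}\qquad(0\le r\le\sqrt m).
\]
\end{enumerate}
\end{theorem}

Part (a) is stated in \cite{HS} for $\mathrm{II}_1$ factors. It applies in
general because the algebra embeds in such a factor, preserving the normalized
trace.

\begin{corollary}\label{proj}
There are projections $P_r\in M_3(\N(F))$ for $1<r\le\sqrt m$, increasing with
$r$, that have the following properties.
\begin{enumerate}
\item[(i)] We have $\tr P_r=2+\theta(r)$. In particular $P_{\sqrt m}=1$.
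\item[(ii)] If $F\subset G$ and $v\in l^2(G)^3$ satisfies
$\liminf_n\norm{J_nv}^{1/n}\le r$, then $P_rv=v$.
\item[(iii)] For each $r$ there are integers $n_j\ge j^2$ and projections
$e_l\le P_r$ in $M_3(\N(F))$ such that $\tr(P_r-e_l)\to0$ and
\[
 \norm{J_{n_j}e_l}\le(r+1/j)^{n_j}\qquad(j\ge l).
\]
\item[(iv)] The kernel of the operator $Q_r\colon y\mapsto(1-P_r)(0,0,y)^\top$
has dimension at most $\theta(r)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $T=t^{-1}J_1\in M_3(\Z\Gamma)$. The chain rule $J_{n+1}=\psi(J_n)J_1$ gives
$T^n=t^{-n}J_n$. Hence $\abs{T^n}=\abs{J_n}$, and the strong limit $A$ of
Theorem \ref{quoted}(a) lies in $M_3(\N(F))$. Define $P_r=1_{[0,r]}(A)$.

(i) The matrix $T$ is lower triangular, with diagonal entries $t^{-1}$,
$t^{-1}$ and $z=\sum_it^{-1}p_i$. The first two are unitary. The formula now
follows from Lemma \ref{free} and Theorem \ref{quoted}.

(ii) Let $\rho>r$, and let $\chi\colon[0,\infty)\to[0,1]$ be continuous and zero
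on $[0,\rho]$. Then
\[
 \norm{\chi(\abs{J_n}^{1/n})v}\le\rho^{-n}\norm{J_nv},
\]
and the right side tends to $0$ along a subsequence. The operators
$\abs{J_n}^{1/n}$ are uniformly bounded, so their strong convergence also holds
on $l^2(G)^3$, and it passes to continuous functions of them. Hence
$\chi(A)v=0$ for all such $\rho$ and $\chi$. This means that $P_rv=v$.

(iii) Apply Theorem \ref{quoted}(a) to the restriction of $T$ to the range of
$P_r$. It shows that $\abs{J_nP_r}^{1/n}$ converges strongly to an operator of
norm at most $r$. We can therefore choose $n_j\ge j^2$ such that the spectral
projection $q_j$ of $\abs{J_{n_j}P_r}$ for the interval
$((r+1/j)^{n_j},\infty)$ has trace at most $2^{-j}$. Note that $q_j\le P_r$. The
projections $e_l=\bigwedge_{j\ge l}(P_r-q_j)$ have the required bound, and
$\tr(P_r-e_l)\le2^{1-l}$.

(iv) Let $N_l$ be the module of those $y\in l^2(F)$ for which
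$(0,0,y)^\top\in\im e_l$. Its codimension in $\ker Q_r$ is at most $2^{1-l}$.
Since $\norm{z^ny}=\norm{J_n(0,0,y)^\top}$, every $y\in N_l$ satisfies
$\liminf_n\norm{z^ny}^{1/n}\le r$. Apply the argument of (ii) to $z$, noting
that $\abs{z^n}\in\N(F)$. It places $N_l$ in the range of a projection of
$\N(F)$ of trace $\theta(r)$. Now let $l\to\infty$.
\end{proof}

We next pass from measures to modules of cocycles. Fix a finite symmetric
generating set $S$ of $G$. Let $Z\subset l^2(G)^S$ be the Hilbert module of all
cocycles, with norm $\norm\xi^2=\sum_{s\in S}\norm{\xi(s)}^2$. Its dimension is
$1+b_1^{(2)}(G)$. For a finite positive measure $\nu$ on $G$, put
\[
 q_\nu(\xi)=\sum_g\nu(g)\norm{\xi(g)}^2,\qquad
 D(\nu)=\{\xi\in Z: q_\nu(\xi)<\infty\},\qquad W(\nu)=\overline{D(\nu)} .
\]
Since $\nu$ is finite, $D(\nu)$ contains all coboundaries. Given $0<\alpha<1$,
call a submodule of $Z$ \emph{admissible} if it is $W(\nu)$ for a finite measure
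$\nu$ with $\sum_g\nu(g)\abs g^\alpha<\infty$. For instance, $Z=W(0)$ is
admissible.

\begin{lemma}\label{modules}
\begin{enumerate}
\item[(i)] For every $\mu$ we have $b_1^{(2)}(G,\mu)=\dim W(\mu)-1$.
\item[(ii)] If $W$ is admissible, then $\dim W-1=b_1^{(2)}(G,\mu)$ for some
symmetric generating probability measure $\mu$ with a finite moment of order
$\alpha$.
\item[(iii)] A countable intersection of admissible submodules is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
With the norm $(\norm\xi^2+q_\nu(\xi))^{1/2}$, the space $D(\nu)$ is a Hilbert
module. The inclusion $\iota\colon D(\nu)\to W(\nu)$ is bounded and injective
with dense image, so the two modules have the same dimension. Consider the
images under $\iota$ of the spectral subspaces of $\abs\iota$ for the intervals
$[\delta,\infty)$. They show that
\begin{equation}\label{trunc}
 \text{$q_\nu$ is a bounded form on submodules of $W(\nu)$ of arbitrarily small
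 codimension.}
\end{equation}

(i) The support of $\mu$ generates $G$, so $q_\mu^{1/2}$ is an equivalent norm
on $D(\mu)$. The formula $\xi(g)=gf-f$ identifies $D(\mu)$ with the functions of
finite energy modulo constants. The inverse map is $f(x)=-\xi(x)(x)$. Since
$\mu$ is symmetric, the $q_\mu$-inner product of $\xi$ with the coboundary of
$v$ equals $-2\langle M_\mu f-f,v\rangle$. So the harmonic functions form the
orthogonal complement of the coboundaries. The closure of the coboundaries has
dimension $1$ because $G$ is infinite.

(ii) Let $W=W(\nu)$. Add to $\nu$ its reflection under $g\mapsto g^{-1}$ and the
counting measure on $S$, and normalize. This does not change $D(\nu)$, because
$\norm{\xi(g^{-1})}=\norm{\xi(g)}$. Now apply (i).

(iii) Let $W=\bigcap_{i\ge1}W(\nu_i)$. By \eqref{trunc}, there are submodules
$W_i'\subset W(\nu_i)$ of codimension at most $2^{-i}$ on which
$q_{\nu_i}(\xi)\le C_i\norm\xi^2$. Choose $\varepsilon_i>0$ so small that
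$\sum_i\varepsilon_iC_i<\infty$ and that $\nu=\sum_i\varepsilon_i\nu_i$ has
finite mass and a finite moment of order $\alpha$. Clearly $W(\nu)\subset W$.

Fix $l$, and intersect $W$ with all the $W'_i$ for $i>l$. By \eqref{trunc}, we
can then make $q_{\nu_1},\dots,q_{\nu_l}$ bounded at a further cost of at most
$2^{-l}$ in dimension. The resulting submodule has codimension at most $2^{1-l}$
in $W$ and lies in $D(\nu)$. Hence $W(\nu)=W$.
\end{proof}

Every copy of $F$ in $G$ now gives a continuous family of admissible submodules.

\begin{proposition}\label{flag}
Let $F=\langle a,c,b\rangle$ be a free subgroup of rank $3$ in $G$. For
$m^{\alpha/2}\le r\le\sqrt m$, the submodule
\[
 W_r=\bigl\{\xi\in Z:(\xi(a),\xi(c),\xi(b))^\top\in\im P_r\bigr\}
\]
is admissible. For every submodule $W\subset Z$, the function
$r\mapsto\dim(W\cap W_r)$ is continuous, and its value at $r=\sqrt m$ is
$\dim W$.
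\end{proposition}

\begin{proof}
Take $n_j$ and $e_l$ from Corollary \ref{proj}(iii), and put
\[
 \nu=\sum_{j\ge1}2^{-j}\,(r+1/j)^{-2n_j}\,\delta_{\psi^{n_j}(b)} .
\]
The endomorphism $\psi$ fixes $a$ and $c$, so
$\abs{\psi^{n+1}(b)}\le m\abs{\psi^n(b)}+\mathrm{const}$. Thus
$\abs{\psi^n(b)}=O(m^n)$. Since $r^2\ge m^\alpha$, the measure $\nu$ has finite
mass and a finite moment of order $\alpha$.

Write $v(\xi)=(\xi(a),\xi(c),\xi(b))^\top$. If $q_\nu(\xi)<\infty$, then
\eqref{fox} gives
\[
 \norm{J_{n_j}v(\xi)}=O\bigl(2^{j/2}(r+1/j)^{n_j}\bigr).
\]
As $n_j\ge j^2$, Corollary \ref{proj}(ii) shows that $\xi\in W_r$. Hence
$W(\nu)\subset W_r$.

Conversely, $q_\nu$ is finite on the submodule $\{\xi:v(\xi)\in\im e_l\}$, by
\eqref{fox} and Corollary \ref{proj}(iii). The codimension of this submodule in
$W_r$ is at most $\tr(P_r-e_l)$, which tends to $0$. So $W(\nu)=W_r$.

Finally, for $r<r'$ the codimension of $W\cap W_r$ in $W\cap W_{r'}$ is at most
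$\tr(P_{r'}-P_r)=\theta(r')-\theta(r)$. This gives continuity, and
$W_{\sqrt m}=Z$ gives the last assertion.
\end{proof}

It remains to choose $F$ so that this family cuts a given submodule properly.
From now until the proof of Theorem \ref{main}, assume that $G$ acts
non-elementarily on a hyperbolic space. The next lemma uses the uniqueness of
fixed points in the manner of Peterson and Thom \cite[Section 5]{PT}.

\begin{lemma}\label{pingpong}
Let $\xi\in Z$ be a cocycle that is not a coboundary. Then there are
$y_1,y_2,a,c\in G$, forming a basis of a free subgroup, such that the
restriction of $\xi$ to $\langle y_1,y_2\rangle$ is not a coboundary.
\end{lemma}

\begin{proof}
Consider the affine action $g\cdot v=gv+\xi(g)$ on $l^2(G)$. A subgroup has a
fixed point exactly when $\xi$ is a coboundary on it. An element of infinite
order has at most one fixed point.

A non-elementary action has infinitely many pairwise independent loxodromic
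elements. By the ping-pong lemma, sufficiently high powers of any finitely many
pairwise independent ones are a basis of a free subgroup.

Suppose that the lemma fails. Any two independent loxodromic elements extend to
four pairwise independent ones, so some nonzero powers of the two have a common
fixed point. In particular, for every loxodromic $x$ there is a unique point
$v_x$ fixed by a nonzero power of $x$. Moreover, $v_x=v_y$ whenever $x$ and $y$
are independent. Any two loxodromic elements are independent of a common third
one, so $v_x$ does not depend on $x$. Since $g\cdot v_x=v_{gxg^{-1}}$, this
point is fixed by $G$. Then $\xi$ is a coboundary, a contradiction.
\end{proof}

\begin{proposition}\label{step}
Let $W$ be admissible with $\dim W>1$. For every $\eta>0$ there is an admissible
$W'\subset W$ with $\dim W-\eta<\dim W'<\dim W$.
\end{proposition}

\begin{proof}
By Lemma \ref{modules}(iii) and Proposition \ref{flag}, it is enough to find
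$F$, $m$ and $r\ge m^{\alpha/2}$ such that $W\not\subset W_r$. Indeed, we can
then take $W'=W\cap W_{r'}$ for a suitable $r'\in[r,\sqrt m]$.

The orthogonal complement of the coboundaries in $W$ is nonzero. The projection
of $l^2(G)^S$ onto it is a matrix over $\N(G)$. A nonzero column of this matrix
is a cocycle $\xi\in W$ that is not a coboundary. All its values lie in
$\N(G)\subset l^2(G)$, and we regard them as operators. For every
$u\in l^2(G)$, the cocycle $g\mapsto\xi(g)u$ also belongs to $W$. Take
$y_1,y_2,a,c$ from Lemma \ref{pingpong}, and put $H=\langle y_1,y_2\rangle$.

We first find elements $b\in H$ for which $\xi(b)$ is large on a submodule of
definite dimension. Let $h$ be uniformly distributed on
$\{y_1^{\pm1},y_2^{\pm1}\}$. The operator $\E h$ on $l^2(G)$ has norm less than
$1$. So we can define
\[
 v=(1-\E h)^{-1}\,\E\,\xi(h)\in\N(G),\qquad
 \xi_0(g)=\xi(g)+(g-1)v\quad(g\in H).
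\]
Then $\E\,\xi_0(h)=0$. Also $\sigma^2=\E\tr\abs{\xi_0(h)}^2$ is positive,
because $\xi$ is not a coboundary on $H$.

Let $w_N$ be the simple random walk on $H$, and put $X_N=\xi_0(w_N)$. The
increment $X_{N+1}-X_N$ is $w_N\xi_0(h)$, with $h$ independent of the past. It
has conditional mean zero, and its operator norm is bounded by a constant $K$.
Hence $\E\tr\abs{X_N}^2=N\sigma^2$. In the expansion of $\tr\abs{X_{N+1}}^4$,
the terms linear in the increment have mean zero. Therefore
\[
 \E\tr\abs{X_{N+1}}^4\le\E\tr\abs{X_N}^4+6K^2N\sigma^2+4K^3\sqrt N\sigma+K^4 ,
\]
and so $\E\tr\abs{X_N}^4\le CN^2$ for some $C$ and all $N\ge1$.

Apply the Paley--Zygmund inequality to the expected spectral distribution of
$\abs{X_N}^2$. With $\kappa=\sigma^4/(4C)\le1/4$, it gives
\[
 \E\tr 1_{[N\sigma^2/2,\,\infty)}\bigl(\abs{X_N}^2\bigr)\ge\kappa .
\]
Thus for each $N$ there are an element $b\in H\setminus\{1\}$ and a submodule
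$U\subset l^2(G)$ such that $\dim U\ge\kappa$ and
\begin{equation}\label{large}
 \norm{\xi(b)u}\ge\bigl(\sigma\sqrt{N/2}-2\norm v\bigr)\norm u\qquad(u\in U).
\end{equation}
Here and below, the norm of an element of $\N(G)$ is its operator norm. The
elements $a,c,b$ are a basis of a free group $F$.

Choose $m$ with $m\kappa/3\ge m^\alpha$, and choose $r$ with
$\theta(r)=\kappa/3$. Then
\[
 r^2=\frac{m^2\theta(r)}{m-1+\theta(r)}\ge m\,\theta(r)\ge m^\alpha .
\]
By Corollary \ref{proj}(iv), there is an $\varepsilon>0$ such that the spectral
subspace $L\subset l^2(G)$ of $\abs{Q_r}$ for $[\varepsilon,\infty)$ has
codimension at most $2\kappa/3$. The spectral distribution of $\abs{Q_r}$ is
computed in $\N(F)$ and does not depend on the embedding of $F$ in $G$. So
$m$, $r$ and $\varepsilon$ are independent of $N$ and $b$.

Suppose that $W\subset W_r$. Then
$(1-P_r)(\xi(a)u,\xi(c)u,\xi(b)u)^\top=0$ for all $u\in l^2(G)$, and hence
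\[
 \norm{Q_r\xi(b)u}\le\bigl(\norm{\xi(a)}+\norm{\xi(c)}\bigr)\norm u .
\]
The module $U\cap\xi(b)^{-1}L$ has dimension at least $\kappa/3$, so it contains
some $u\ne0$. For this $u$, the last inequality and \eqref{large} give
\[
 \varepsilon\bigl(\sigma\sqrt{N/2}-2\norm v\bigr)\le\norm{\xi(a)}+\norm{\xi(c)} .
\]
This is false for large $N$. For such $N$ we have $W\not\subset W_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The inequality follows from Lemma \ref{modules}(i), since $W(\mu)\subset Z$.
For the equality, let $\Pi$ be the orthogonal projection of $l^2(G)^S$ onto $Z$.
Its columns $\xi_s$, $s\in S$, generate $Z$.

Write $g=s_1\cdots s_n$ with $n=\abs g$. Every cocycle satisfies
$\xi(g)=\sum_is_1\cdots s_{i-1}\,\xi(s_i)$. So evaluation at $g$ is given by a
row $R_g$ over $\Z G$. The prefixes $s_1\cdots s_{i-1}$ are distinct, so
$\tr R_gR_g^*=\abs g$. Therefore
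\[
 \sum_{s\in S}\norm{\xi_s(g)}^2=\tr R_g\Pi R_g^*\le\abs g .
\]
If $\mu$ has a finite first moment, then every $\xi_s$ lies in $D(\mu)$. Hence
$W(\mu)=Z$.

(b) Let $\mathcal W$ be the set of admissible submodules of dimension at least
$1+d$. It contains $Z$. Put $V_1=Z$. Given $V_i\in\mathcal W$, choose
$V_{i+1}\in\mathcal W$ inside $V_i$, with dimension within $1/i$ of the infimum
over all such choices.

By Lemma \ref{modules}(iii) and the continuity of dimension, $W=\bigcap_iV_i$
belongs to $\mathcal W$. Any member of $\mathcal W$ contained in $W$ was a
candidate at every step, so its dimension is at least $\dim W-1/i$ for all $i$.
It therefore equals $W$.

If $\dim W>1+d$, then Proposition \ref{step} gives a strictly smaller member of
$\mathcal W$, which is impossible. Hence $\dim W=1+d$, and Lemma
\ref{modules}(ii) provides the measure $\mu$.
\end{proof}

\begin{remark}
For $G=F$ the last two steps are not needed to see that integrality fails. In
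that case $Z=l^2(F)^3$ and $W_r=\im P_r$. So for $1<r\le\sqrt m$, the measure in
Proposition \ref{flag} leads to
\[
 b_1^{(2)}(F,\mu)=1+\frac{(m-1)r^2}{m^2-r^2}.
\]
Apart from the generators, $\mu$ is supported on one orbit of $\psi$ and its
inverse. The choice $m=3$, $r^2=9/7$ gives the value $4/3$. A transcendental $r$
gives a transcendental value.

The function $\lambda\mapsto\tr\log\abs{T-\lambda}$ behind this formula is
essentially an $L^2$-Alexander torsion of the mapping torus of $\psi$, in the
sense of Dubois, Friedl and Lück \cite{DFL}. What the construction adds is that
the slopes of this torsion are dimensions of spaces of harmonic functions on the
fibre group.
\end{remark}

The following questions are left open by this note.
\begin{itemize}
\item Does Theorem \ref{main}(b) hold for every finitely generated group? Our
proof needs free subgroups, so the infinite torsion groups with positive first
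$L^2$-Betti number are a test case.
\item Can one measure with non-integral $b_1^{(2)}(G,\mu)$ on a free group have
finite moments of all orders $\alpha<1$?
\item Is $b_1^{(2)}(G)$ rational for every finitely presented group $G$? By
Poincaré duality and the Euler characteristic formula, this is Atiyah's question
for universal coverings of closed $4$-manifolds.
\end{itemize}

\end{document}
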